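\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\Sset}{\mathbb{S}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\pd}{\partial}
\newcommand{\bga}{\boldsymbol{\gamma}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bet}{\tilde{\beta}}
\newcommand{\beh}{\hat{\beta}}
\newcommand{\mut}{\tilde{\mu}}
\newcommand{\nuh}{\hat{\nu}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
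\newcommand{\fA}{\mathfrak{A}}

\begin{document}

\title[Racah operators on the sphere: a direct proof]{Racah operators and the
generic superintegrable system on the sphere: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{superintegrable systems, Jacobi polynomials on the simplex, Racah
operators, harmonic polynomials}
\subjclass[2020]{81R12, 17B81, 33C80}

\begin{abstract}
A theorem of Iliev states that two Gaudin subalgebras of the symmetry algebra of
the generic superintegrable system on the $d$-sphere act on Jacobi polynomials on
the simplex by the multivariable Racah operators. It was deduced from explicit
connection coefficients and the spectral theory of Tratnik's Racah polynomials.
We give a short proof that uses neither. The Jacobi polynomials are harmonic for
a Laguerre-type Laplacian, and are therefore determined by their restrictions to
a coordinate hyperplane. On that hyperplane the Leibniz rule and the
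interpolation of one quadratic polynomial produce the coefficients of the Racah
operators, one factor for each variable.
\end{abstract}
\maketitle

\section{Introduction}\label{se1}

Let $d\geq 2$, and let $\Delta_{\Sset^d}$ be the Laplace--Beltrami operator on
the unit sphere in $\Rset^{d+1}$, with coordinates $y_1,\dots,y_{d+1}$. The
generic superintegrable system has the Hamiltonian
$$\mathcal{H}=\Delta_{\Sset^d}+\sum_{k=1}^{d+1}\frac{1/4-\ga_k^2}{y_k^2},$$
where we take $\ga_k>-1$. There is a second-order integral of motion for each
pair of indices $i\neq j$. In the variables $x_k=y_k^2$, after a gauge
transformation and up to constants, these integrals become
\begin{equation}\label{1.1}
t_{i,j}=x_ix_j(\pd_{x_i}-\pd_{x_j})^2
+\bigl[(\ga_i+1)x_j-(\ga_j+1)x_i\bigr](\pd_{x_i}-\pd_{x_j}),
\end{equation}
and $\mathcal{H}$ becomes their sum \cite{KMT,I1}. Its polynomial eigenfunctions
are spanned by Jacobi polynomials on the simplex, and one would like to know how
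the $t_{i,j}$ act on them.

Kalnins, Miller and Post \cite{KMP1,KMP2} found that for $d=2$ and $d=3$ this
action is given by difference operators attached to the Racah polynomials; see
also \cite{P,I2} and, for a recent treatment of $d=2$, \cite{CLMTVZ}. Iliev
\cite[Theorem 5.3]{I1} settled the problem for all $d$, in terms of the Racah
operators of Geronimo and Iliev \cite{GI}. His proof rests on two substantial
results. One is the formula of Iliev and Xu \cite{IX}, in two dual forms, which
expresses the connection coefficients between two Jacobi bases through Tratnik's
polynomials \cite{Tr}. The other is the theorem of \cite{GI} that these
polynomials are eigenfunctions of the Racah operators. De Bie and van de Vijver
\cite{DV} later obtained explicit operators for all generators of the higher rank
Racah algebra, again from connection coefficients and \cite{GI}; see the survey
\cite{DIVV}. We know of no proof for general $d$ that avoids this route.

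The purpose of this note is to prove Iliev's theorem, which is
Theorem~\ref{th5.4} below, by computing the action directly. No Racah polynomial,
connection coefficient, weight or norm enters, and the only formula we import is
the classical finite expansion of a Jacobi polynomial in one variable. A
coefficient of a Racah operator is a product of entries of $3\times3$ matrices,
one matrix for each variable. We show that these matrices come from expanding
$\Delta(s^uQ)$, where $\Delta$ is a partial Laplacian, $s$ is the sum of the
variables and $Q$ is harmonic. Up to a power of $s$ this is a quadratic
polynomial in $u$, so three of its values determine it.

Several of the ideas are not new. Constructing bases of harmonic polynomials from
their restrictions to a hyperplane is the Cauchy--Kovalevskaia method, used for
the Racah algebra in \cite{DGVV}. Producing harmonic polynomials by
differentiating a Kelvin transform goes back to Maxwell and Hobson; see \cite{DX}
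for the weighted case. That the matrix elements should factor along the coupling
scheme is familiar from the calculus of tensor operators \cite[Chapter 7]{Ed}.
Multivariable difference equations have also been derived from one-variable
relations, for instance in \cite{CFGRVZ} for Tratnik's bivariate polynomials and
in \cite{GL} for hyperbolic analogues. The operators in Proposition~\ref{pr5.3}
are those of \cite{DV}. Our contribution is the proof.

Section~\ref{se2} collects three identities for the symmetry operators, and
Section~\ref{se3} presents the Jacobi polynomials as harmonic polynomials.
Section~\ref{se4} recalls the Racah operators. The main theorem is proved in
Section~\ref{se5}, which ends with a short independent proof of the companion
result of \cite{I1} on generators of the symmetry algebra.

\section{The symmetry operators}\label{se2}

We treat $x_1,\dots,x_{d+1}$ as independent variables. The operators \eqref{1.1}
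are tangent to the hyperplane $x_1+\dots+x_{d+1}=1$, and their restrictions are
the operators of \cite{I1}. Hence every identity below restricts to the simplex.

For a set $A\subset\{1,\dots,d+1\}$ put
\begin{gather*}
c_A=\sum_{i\in A}(\ga_i+1),\qquad X_A=\sum_{i\in A}x_i,\qquad
H_A=c_A+2\sum_{i\in A}x_i\pd_{x_i},\\
D_A=\sum_{i\in A}\bigl(x_i\pd_{x_i}^2+(\ga_i+1)\pd_{x_i}\bigr),\qquad
M_A=\sum_{i,j\in A,\ i<j}t_{i,j}.
\end{gather*}
All the operators $D_A$ commute with one another. Formula \eqref{1.1} reads
$t_{i,j}=X_iD_j+X_jD_i-\frac12(H_iH_j-c_ic_j)$, and therefore
\begin{equation}\label{2.1}
M_A=X_AD_A-\tfrac14(H_A-c_A)(H_A+c_A-2).
\end{equation}
Indeed, the right side vanishes when $A$ has one element, and its cross terms are
the $t_{i,j}$. Let $A\subset C$. Writing $X_{C\setminus A}=X_C-X_A$ in
\eqref{2.1}, and likewise for $D$, $H$ and $c$, we get
\begin{equation}\label{2.2}
M_{C\setminus A}=M_A+M_C-X_CD_A-X_AD_C+\tfrac12H_A(H_C-2)-\tfrac12c_A(c_C-2).
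\end{equation}
Finally, let $s=X_C$ and $u\in\Rset$. For a smooth function $F$ on the region
$s>0$, the Leibniz rule gives
\begin{equation}\label{2.3}
D_A(s^uF)=s^{u-2}\bigl(s^2D_A+u\,sH_A+u(u-1)X_A\bigr)F.
\end{equation}
In particular, if $D_CF=0$ and $F$ is homogeneous of degree $z\in\Rset$ in the
variables indexed by $C$, then
\begin{equation}\label{2.4}
D_C(s^uF)=u(u+\la)\,s^{u-1}F,\qquad\text{where }\la=2z+c_C-1.
\end{equation}

\section{Gaudin subalgebras and harmonic polynomials}\label{se3}

Following \cite{I1}, we write $|v|$ for the sum of the entries of a vector $v$,
and $\mathbf v_j$, $\mathbf v^j$ for its parts with indices $\leq j$ and
$\geq j$. Let
$$p_m^{(\al,\be)}(t)=\frac{(\al+1)_m}{(\be+1)_m}\,
{}_2F_1\left(\begin{matrix}-m,\ m+\al+\be+1\\ \al+1\end{matrix};
\frac{1-t}{2}\right).$$
For $\nu\in\Nset_0^d$, the Jacobi polynomial on the simplex is, in homogeneous
form,
$$P_\nu=\prod_{k=1}^d(x_k+\dots+x_{d+1})^{\nu_k}\,
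p_{\nu_k}^{(a_k,\ga_k)}\left(\frac{2x_k}{x_k+\dots+x_{d+1}}-1\right),$$
where $a_k=|\bga^{k+1}|+2|\bnu^{k+1}|+d-k$. Let $\tau$ be the cycle
$(1,2,\dots,d+1)$. The polynomial $P^\tau_\nu$ is obtained from $P_\nu$ by
replacing each pair $(x_i,\ga_i)$ with $(x_{\tau(i)},\ga_{\tau(i)})$. The two
Gaudin subalgebras of \cite{I1} are generated, respectively, by
$$\cM_j=M_{\{j,\dots,d+1\}}\quad\text{and by}\quad
\cM_j^\tau=M_{\{j+1,\dots,d+1,1\}},\qquad j=1,\dots,d.$$

To handle both families at once, fix any ordering $\si_0,\dots,\si_d$ of
$1,\dots,d+1$, and put
$$\xi_k=x_{\si_k},\qquad [k,l]=\{\si_k,\dots,\si_l\},\qquad
s_k=X_{[0,k]},\qquad \be_k=c_{[0,k]}-1.$$
A function of $\xi_0,\dots,\xi_k$ will be called \emph{$k$-harmonic} if
$D_{[0,k]}$ annihilates it. Let $V_k$ be the set of integer vectors
$z=(z_1,\dots,z_k)$ with $0\leq z_1\leq\dots\leq z_k$. We always set $z_0=0$ and
\begin{equation}\label{3.1}
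\la_l=2z_l+\be_l,\qquad w_l=w_l(z;\be)=z_l(z_l+\be_l).
\end{equation}
For $z\in V_k$ define
\begin{equation}\label{3.2}
Q_z=\prod_{l=1}^k(-s_l)^{z_l-z_{l-1}}\,
p_{z_l-z_{l-1}}^{(\la_{l-1},\ga_{\si_l})}\left(\frac{2\xi_l}{s_l}-1\right).
\end{equation}
Up to sign, $P_\nu$ and $P^\tau_\nu$ are of this form.

\begin{Lemma}\label{le3.1}
Let $z\in V_k$.
\begin{enumerate}[{\rm (i)}]
\item $Q_z$ is a $k$-harmonic polynomial, homogeneous of degree $z_k$.
\item If $z'=(z,z_{k+1})\in V_{k+1}$, then
$Q_{z'}|_{\xi_{k+1}=0}=s_k^{z_{k+1}-z_k}Q_z$.
\item A $(k+1)$-harmonic polynomial is determined by its restriction to
$\xi_{k+1}=0$.
\item $M_{[0,l]}Q_z=-w_lQ_z$ for $0\leq l\leq k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $\xi=\xi_{k+1}$, $\kappa=\ga_{\si_{k+1}}$ and $m=z_{k+1}-z_k$. The
classical expansion of the Jacobi polynomial \cite[(4.3.2)]{Sz} says that the
last factor of $Q_{z'}$ equals
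$$\sum_{i=0}^m\al_i\,\xi^is_k^{m-i},\qquad
\al_i=(-1)^i\frac{(-m)_i(-m-\la_k)_i}{i!\,(\kappa+1)_i}.$$
This gives (ii). If $Q_z$ is $k$-harmonic, then by \eqref{2.4} the coefficient of
$\xi^is_k^{m-i-1}Q_z$ in $D_{[0,k+1]}Q_{z'}$ is
$$(i+1)(i+\kappa+1)\al_{i+1}+(m-i)(m-i+\la_k)\al_i=0.$$
So (i) follows by induction. For (iii), suppose that the lowest power of $\xi$ in
a polynomial occurs in the term $\xi^iF$, with $i\geq1$ and $F\neq0$. Applying
$D_{[0,k+1]}$ produces the lowest term $i(i+\kappa)\xi^{i-1}F\neq0$, so the
polynomial is not harmonic.

For $l=k$, (iv) follows from (i) and \eqref{2.1}. For $l<k$, the remaining
factors of \eqref{3.2} are polynomials in $s_l,\xi_{l+1},\dots,\xi_k$, and
multiplication by these commutes with $t_{i,j}$ for all $i,j\in[0,l]$.
\end{proof}

Since $\be_l>-1$, the number $w_l$ increases strictly with $z_l\in\Nset_0$. Hence
(iv) shows that the $Q_z$, $z\in V_k$, are linearly independent.

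\section{Racah operators}\label{se4}

Let $z_0=0$, let $z_1,z_2,\dots$ be variables, and let $\be_0,\be_1,\dots$ be
arbitrary parameters. We keep the notation \eqref{3.1}. For a given $k$ put
\begin{equation}\label{4.1}
\begin{aligned}
m&=z_{k+1}-z_k, & h&=m+\be_{k+1}-\be_k,\\
e&=z_{k+1}+z_k+\be_k,\qquad & f&=z_{k+1}+z_k+\be_{k+1},
\end{aligned}
\end{equation}
so that $\la_k=e-m=f-h$ and $\la_{k+1}=m+f=e+h$. Define
\begin{equation}\label{4.2}
\bigl(B_k^{\ep,\ep'}\bigr)=
\begin{pmatrix}
f(f+1)&mf&m(m-1)\\
hf&\frac12(mh+ef+h-m-1)&me\\
h(h+1)&he&e(e-1)
\end{pmatrix},
\end{equation}
where the rows $\ep$ and the columns $\ep'$ are labeled $1,0,-1$ in this order,
and
$$b_k^{\pm1}=\la_k(\la_k\pm1),\qquad b_k^0=\tfrac12(\la_k^2-1).$$
Let $E^\ep$ denote the shift $z\mapsto z+\ep$. For $0\leq q<r$ set
\begin{align}
\Sigma_{q,r}&=\sum_{\ep}
\frac{\prod_{k=q}^{r-1}B_k^{\ep_k,\ep_{k+1}}}{\prod_{k=q+1}^{r-1}b_k^{\ep_k}}
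\,E^\ep,\label{4.3}\\
\cL_{q,r}&=\Sigma_{q,r}-w_q-w_r-\tfrac12(\be_q+1)(\be_r-1),\label{4.4}
\end{align}
where $\ep_k\in\{-1,0,1\}$ for $q<k<r$, and $\ep_k=0$ otherwise. The \emph{Racah
operators} are
$$\cL_j(z;\be)=\cL_{0,j+1}.$$

This is the definition in \cite{GI} and \cite[Section 4]{I1}, written out in
full. Those papers list the entries with $\ep,\ep'\in\{0,1\}$, the central one in
the expanded form $w_k+w_{k+1}+\frac12(\be_k+1)(\be_{k+1}-1)$, and obtain the
others by involutions. The involution $z_k\mapsto-z_k-\be_k$ acts by
$m\leftrightarrow e$, $h\leftrightarrow f$, so it exchanges the outer rows of
\eqref{4.2}; it also exchanges $b_k^{1}$ and $b_k^{-1}$. The involution
$z_{k+1}\mapsto-z_{k+1}-\be_{k+1}$ acts by $m\leftrightarrow-f$,
$e\leftrightarrow-h$, and exchanges the outer columns.

Each row of \eqref{4.2} comes from a single quadratic polynomial. Put
$$\ell_k^{1}(u)=u(u-1),\qquad \ell_k^0(u)=u(u+\la_k),\qquad
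\ell_k^{-1}(u)=(u+\la_k)(u+\la_k-1).$$

\begin{Lemma}\label{le4.1}
With $\la'=\la_{k+1}$, we have
\begin{gather*}
B_k^{\ep,-1}=\ell_k^\ep(m),\qquad B_k^{\ep,1}=\ell_k^\ep(m-\la'),\\
B_k^{\ep,0}=\tfrac12(\la'-1)\,\ell_k^\ep(m+1)-\tfrac12(\la'+1)\,\ell_k^\ep(m).
\end{gather*}
\end{Lemma}

\begin{proof}
The first two formulas hold because $m+\la_k=e$, $m-\la'=-f$ and $\la_k-f=-h$.
For $\ep=1,0,-1$ the right side of the third equals, respectively,
$$m(\la'-m),\qquad \tfrac12(\la'-1)(m+e+1)-me,\qquad e(\la'-e).$$
Since $\la'=m+f=e+h$, this is the middle column of \eqref{4.2}.
\end{proof}

\begin{Remark}\label{re4.2}
We will let these operators act on the index of $Q_z$, with two conventions.

(a) A term whose shifted index violates $z_k\leq z_{k+1}$ is omitted. Its
coefficient is zero, because $m+\ep'-\ep<0$ with $m\in\Nset_0$ forces
$B_k^{\ep,\ep'}=0$ by \eqref{4.2}.

(b) A denominator vanishes when $z_k=0$ and $\be_k\in\{0,1\}$. For such
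parameters the coefficients are defined by continuity in $\ga$, with $z$ fixed.
The $Q_z$ are continuous in $\ga$ and linearly independent for every
$\ga\in(-1,\infty)^{d+1}$. By Cramer's rule, an expansion of $M_AQ_z$ in these
polynomials that holds for a dense set of $\ga$ has coefficients that extend
continuously, and it then holds for all $\ga$. In the proofs we may therefore
assume that no $\be_k$ is an integer.
\end{Remark}

\section{Action of the symmetries on the Jacobi polynomials}\label{se5}

We return to the setting of Section~\ref{se3}. Fix $q\geq0$ and write
$\Delta=D_{[0,q]}$. Let $k\geq q$, $z\in V_k$, $s=s_k$ and $\la=\la_k$. We attach
to $Q=Q_z$ the three functions
\begin{equation}\label{5.1}
\begin{aligned}
T_k^{-1}Q&=\Delta Q,\\
T_k^{0}Q&=\tfrac12(\la-1)\,\Delta(sQ)-\tfrac12(\la+1)\,s\,\Delta Q,\\
T_k^{1}Q&=s^{\la+2}\,\Delta(s^{-\la}Q),
\end{aligned}
\end{equation}
where the superscripts on $T$ are labels. By \eqref{2.3}, all three are
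polynomials.

\begin{Lemma}\label{le5.1}
The polynomials $T_k^\ep Q$ are $k$-harmonic, and for all $u\in\Rset$
\begin{equation}\label{5.2}
\Delta(s^uQ)=\sum_{\ep=-1}^{1}\frac{\ell_k^\ep(u)}{b_k^\ep}\,
s^{u-1-\ep}\,T_k^\ep Q.
\end{equation}
\end{Lemma}

\begin{proof}
The operator $D=D_{[0,k]}$ commutes with $\Delta$, so $\Delta Q$ is $k$-harmonic,
of degree $z_k-1$. By \eqref{2.4},
$$D\Delta(sQ)=(\la+1)\Delta Q\qquad\text{and}\qquad
D(s\Delta Q)=(\la-1)\Delta Q,$$
whence $DT_k^0Q=0$. Again by \eqref{2.4}, the function $s^{-\la}Q$ is
$k$-harmonic, and hence so is $F=\Delta(s^{-\la}Q)$. As $F$ has degree
$z_k-\la-1$, its parameter in \eqref{2.4} is $-\la-2$. Thus $D(s^{\la+2}F)=0$.

After division by $s^{u}$, both sides of \eqref{5.2} are polynomials in $u$ of
degree at most two, by \eqref{2.3}. At the three distinct points $u=0$, $1$,
$-\la$, equation \eqref{5.2} reduces to the three definitions in \eqref{5.1}.
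\end{proof}

\begin{Proposition}\label{pr5.2}
For $k\geq q$, $z\in V_k$ and $\eta\in\{-1,0,1\}$,
\begin{equation}\label{5.3}
\frac{T_k^{\eta}Q_z}{b_k^\eta}=\sum_\ep\ \prod_{l=q}^{k-1}
\frac{B_l^{\ep_l,\ep_{l+1}}}{b_{l+1}^{\ep_{l+1}}}\;Q_{z+\ep},
\end{equation}
where the sum is over $\ep_0,\dots,\ep_k\in\{-1,0,1\}$ such that
$\ep_0=\dots=\ep_q=0$ and $\ep_k=\eta$.
\end{Proposition}

\begin{proof}
We use induction on $k$. For $k=q$, formula \eqref{2.4} gives $T_q^{\pm1}Q_z=0$
and $T_q^0Q_z=b_q^0Q_z$, as claimed.

Let $z'=(z,z_{k+1})\in V_{k+1}$, $m=z_{k+1}-z_k$, $\la'=\la_{k+1}$ and $s=s_k$.
Setting $\xi_{k+1}=0$ commutes with $\Delta$, and it turns $s_{k+1}$ into $s$ and
$Q_{z'}$ into $s^mQ_z$. For $\eta=-1,0,1$ it therefore turns
$T_{k+1}^\eta Q_{z'}$ into
\begin{gather*}
\Delta(s^mQ_z),\qquad
\tfrac12(\la'-1)\Delta(s^{m+1}Q_z)-\tfrac12(\la'+1)s\,\Delta(s^mQ_z),\\
s^{\la'+2}\Delta(s^{m-\la'}Q_z),
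\end{gather*}
respectively. Expand these by \eqref{5.2} and apply Lemma~\ref{le4.1}. In all
three cases the result is
$$\bigl(T_{k+1}^\eta Q_{z'}\bigr)\big|_{\xi_{k+1}=0}
=\sum_{\ep_k=-1}^{1}B_k^{\ep_k,\eta}\,s^{m+\eta-\ep_k}\,
\frac{T_k^{\ep_k}Q_z}{b_k^{\ep_k}}.$$
Now insert \eqref{5.3}. By Lemma~\ref{le3.1}(ii), $s^{m+\eta-\ep_k}Q_{z+\ep}$ is
the restriction of $Q_{z'+(\ep,\eta)}$; when the exponent is negative the term is
absent, by Remark~\ref{re4.2}(a). So the two sides of \eqref{5.3} for $k+1$ agree
on $\xi_{k+1}=0$. Both are $(k+1)$-harmonic polynomials, so they are equal by
Lemma~\ref{le3.1}(iii).
\end{proof}

\begin{Proposition}\label{pr5.3}
For $0\leq q<r\leq d$ and $z\in V_d$,
\begin{equation}\label{5.4}
M_{[q+1,r]}\,Q_z=\cL_{q,r}\,Q_z.
\end{equation}
\end{Proposition}

\begin{proof}
The factors of \eqref{3.2} with $l>r$ involve only $s_r,\xi_{r+1},\dots,\xi_d$
and $z_r,\dots,z_d$. They commute with the operators on both sides, so we may
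drop them and take $z\in V_r$. Apply \eqref{2.2} with $A=[0,q]$ and $C=[0,r]$. We
have $D_CQ_z=0$ and $H_CQ_z=(\la_r+1)Q_z$, while \eqref{2.3} gives
$T_r^0Q_z=\frac12(\la_r-1)H_AQ_z-s_r\Delta Q_z$. Together with
Lemma~\ref{le3.1}(iv), this yields
$$M_{[q+1,r]}Q_z=T_r^0Q_z-\bigl(w_q+w_r+\tfrac12(\be_q+1)(\be_r-1)\bigr)Q_z.$$
Finally, $T_r^0Q_z=\Sigma_{q,r}Q_z$ by \eqref{5.3}.
\end{proof}

It remains to specialize the ordering. For $\mu,\nu\in\Nset_0^d$ with
$|\mu|=|\nu|=n$ and for $1\leq k\leq d$, put, as in \cite{I1},
\begin{align*}
\nuh_k&=|\bnu^{d+1-k}|, & \beh_0&=\ga_1, & \beh_k&=\ga_1+|\bga^{d+2-k}|+k,\\
\mut_k&=|\bmu_k|, & \bet_0&=\ga_1, & \bet_k&=-|\bga^{k+1}|-2n-d+k,
\end{align*}
and
$$g(\mu)=\frac{(1+\ga_1)_{\mu_1}}{(|\ga|+2n+d-\mu_1)_{\mu_1}}.$$
A shift of $\nuh_k$ or $\mut_k$ with $k<d$ is regarded as a shift of $\nu$ or
$\mu$. Such shifts preserve $n$.

\begin{Theorem}[{\cite[Theorem 5.3]{I1}}]\label{th5.4}
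Let $n\in\Nset$, $|\mu|=|\nu|=n$ and $2\leq j\leq d$. Then
\begin{subequations}\label{5.5}
\begin{align}
\cM_1P_\mu&=\cM_1^\tau P_\mu=-n(n+|\ga|+d)P_\mu,\label{5.5a}\\
\cM_jP_\mu&=\bigl(n(n+\bet_{j-1})-w_{j-1}(\mut;\bet)\bigr)P_\mu,\label{5.5b}\\
\cM_j^\tau P_\mu&=\Bigl(n(n+\bet_j-\bet_0-1)
+\frac1{g(\mu)}\,\cL_{j-1}(\mut;\bet)\circ g(\mu)\Bigr)P_\mu,\label{5.5c}
\end{align}
\end{subequations}
and
\begin{subequations}\label{5.6}
\begin{align}
\cM_1^\tau P^\tau_\nu&=\cM_1P^\tau_\nu=-n(n+|\ga|+d)P^\tau_\nu,\label{5.6a}\\
\cM_j^\tau P^\tau_\nu&=-w_{d+1-j}(\nuh;\beh)P^\tau_\nu,\label{5.6b}\\
\cM_jP^\tau_\nu&=\cL_{d+1-j}(\nuh;\beh)P^\tau_\nu.\label{5.6c}
\end{align}
\end{subequations}
\end{Theorem}

\begin{proof}
First take the ordering $1,d+1,d,\dots,2$ and $z=\nuh$. Then $\be=\beh$ and
$P^\tau_\nu=(-1)^nQ_z$. Moreover $\cM_1=\cM_1^\tau=M_{[0,d]}$,
$\cM^\tau_j=M_{[0,d+1-j]}$ and $\cM_j=M_{[1,d+2-j]}$. So \eqref{5.6a} and
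\eqref{5.6b} are Lemma~\ref{le3.1}(iv), and \eqref{5.6c} is the case $q=0$ of
\eqref{5.4}.

Next take the ordering $d+1,d,\dots,1$ and $z_k=|\bmu^{d+1-k}|$. Then
$P_\mu=(-1)^nQ_z$ and $\cM_j=M_{[0,d+1-j]}$. A tilde will mark quantities formed
from $(\mut,\bet)$ in place of $(z,\be)$. For $1\leq i\leq d$ we have
\begin{equation}\label{5.7}
\mut_i=n-z_{d-i},\qquad \bet_i=-\be_{d-i}-2n,\qquad
n(n+\bet_i)-\tilde w_i=-w_{d-i}.
\end{equation}
Thus \eqref{5.5a} and \eqref{5.5b} are again Lemma~\ref{le3.1}(iv).

For \eqref{5.5c}, let $q=d-j$. Counting pairs of indices shows that
$$\cM_j^\tau=M_{[0,q]}+M_{[0,d]}-M_{[0,d-1]}-M_{[q+1,d]}+M_{[q+1,d-1]}.$$
By Lemma~\ref{le3.1}(iv) and \eqref{5.4}, this operator acts on $Q_z$ as
$$\Sigma_{q,d-1}-\Sigma_{q,d}-w_q+\tfrac12(\be_q+1)(\ga_1+1).$$
By \eqref{4.4} and \eqref{5.7}, the operator on the right of \eqref{5.5c} is
$$g^{-1}\,\tilde\Sigma_{0,j}\circ g-w_q+\tfrac12(\be_q+1)(\ga_1+1).$$
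We compare the coefficients of a shift $E^\ep$ of $z$ that stays in $V_d$. It
shifts $\mut_i$ by $-\ep_{d-i}$.

For $1\leq i\leq j-1$ and $k=d-1-i$, formula \eqref{5.7} gives
$\tilde\la_i=-\la_{k+1}$. It also shows that the quadruple \eqref{4.1} of
$\tilde B_i$ is $(m,h,-f,-e)$, where $(m,h,e,f)$ is that of $B_k$. Hence, by
\eqref{4.2},
$$\tilde b_i^{-\ep_{k+1}}=b_{k+1}^{\ep_{k+1}},\qquad
\tilde B_i^{-\ep_{k+1},-\ep_k}=(-1)^{\ep_k+\ep_{k+1}}B_k^{\ep_k,\ep_{k+1}}.$$
Since $\ep_q=0$, the signs multiply to $(-1)^\eta$, where $\eta=\ep_{d-1}$. All
factors but one are now matched, and it remains to check that
\begin{equation}\label{5.8}
(-1)^\eta\,\tilde B_0^{0,-\eta}\,\frac{E^\ep g}{g}
=\delta_{\eta,0}\,b_{d-1}^0-B_{d-1}^{\eta,0}.
\end{equation}
Let $(m,h,e,f)$ be the quadruple of $B_{d-1}$, so that $m=\mu_1$,
$h=\mu_1+\ga_1+1$ and $f=|\ga|+2n+d-\mu_1$. The quadruple of $\tilde B_0$ is
$(m,1-f,h-1,-e)$. Therefore
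$$\tilde B_0^{0,1}=e(f-1),\qquad
\tilde B_0^{0,0}=\tfrac12(e-f-mf-he),\qquad \tilde B_0^{0,-1}=m(h-1).$$
For $\eta=-1$ we have $E^\ep g/g=h/(f-1)$, and both sides of \eqref{5.8} equal
$-he$. For $\eta=1$ we have $E^\ep g/g=f/(h-1)$, and both sides equal $-mf$. For
$\eta=0$, use $2b^0_{d-1}=(e-m)(f-h)-1$ and $m-h=e-f$.
\end{proof}

\begin{Remark}\label{re5.5}
For $k<l$ we have
$t_{\si_k,\si_l}=M_{[k,l]}-M_{[k+1,l]}-M_{[k,l-1]}+M_{[k+1,l-1]}$, where
$M_\emptyset=0$. So Lemma~\ref{le3.1}(iv) and Proposition~\ref{pr5.3} give the
action of every $t_{i,j}$ on either basis by linear combinations alone, as
in \cite{DV}.
\end{Remark}

For completeness we also prove the generation statement of
\cite[Proposition 2.3 and Theorem 5.5]{I1}, which was not used above. We follow
the strategy of that paper, but replace its fourth-order relation by two
identities of vector algebra. Put $\cM_j^{\tau^{-1}}=M_{\{j-1,\dots,d\}}$ for
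$j\geq2$.

\begin{Theorem}\label{th5.6}
Suppose that $\ga_1\neq1$ and $\ga_{d+1}\neq1$. Then the algebra generated by all
the $t_{i,j}$ is generated by the operators $t_{1,j}$ and $t_{i,d+1}$. It is also
generated by $\cM_1$ together with $\cM_j$, $\cM_j^\tau$ and $\cM_j^{\tau^{-1}}$
for $2\leq j\leq d$.
\end{Theorem}

\begin{proof}
The second claim follows from the first. Indeed, for $1\leq j\leq d$,
$$\sum_{k=j+1}^{d+1}t_{1,k}=\cM_j^\tau-\cM_{j+1},\qquad
\sum_{k=j}^{d}t_{k,d+1}=\cM_j-\cM_{j+1}^{\tau^{-1}},$$
where the operators with subscript $d+1$ are zero.

Let $\fA$ be the unital algebra generated by the $t_{1,j}$ and $t_{i,d+1}$. We
may work over $\mathbb C$ and take real parts at the end. Put
$$J_i=\tfrac12\bigl(X_i+D_i,\ \sqrt{-1}\,(X_i-D_i),\ \sqrt{-1}\,H_i\bigr).$$
Let $\omega_{abc}$ be the Levi-Civita symbol, and sum over repeated indices
$a,b,c$. The relations $[D_i,X_i]=H_i$, $[H_i,X_i]=2X_i$, $[H_i,D_i]=-2D_i$ and
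formula \eqref{2.1} give, for $i\neq j$,
$$[J_i^a,J_i^b]=\omega_{abc}J_i^c,\qquad
2J_i\cdot J_j=t_{i,j}-\tfrac12c_ic_j,\qquad
J_i\cdot J_i=\tfrac14(1-\ga_i^2)=:\kappa_i.$$
Fix $1<i<j<d+1$. Write $U=J_i$, $W=J_j$, $K=J_1$, $L=J_{d+1}$, $\Pi=K\cdot L$ and
$N=K\times L$. Components of different vectors among $U,W,K,L$ commute. The
algebra $\fA$ contains $\Pi$ and the scalar products of $U,W$ with $K,L$. Hence
it contains $U\cdot N=[U\cdot K,U\cdot L]$, and similarly $W\cdot N$. It also
contains $(U\cdot W)\Pi$, because
$$\bigl[U\cdot L,[U\cdot K,W\cdot K]\bigr]=U\cdot\bigl(L\times(W\times K)\bigr)
=(U\cdot W)\Pi-(U\cdot K)(W\cdot L).$$
Expand $\omega_{abc}\omega_{a'b'c'}$ as a determinant of Kronecker symbols, and
use $K^bK^cL^cL^b=\Pi(\Pi-1)$. This gives
\begin{align*}
(U\cdot N)(W\cdot N)={}&\kappa_1\kappa_{d+1}\,U\cdot W-(U\cdot W)\Pi(\Pi-1)\\
&-\kappa_{d+1}(W\cdot K)(U\cdot K)-\kappa_1(W\cdot L)(U\cdot L)\\
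&+(W\cdot L)\Pi(U\cdot K)+(W\cdot K)\Pi(U\cdot L).
\end{align*}
Every term other than $\kappa_1\kappa_{d+1}\,U\cdot W$ is known to lie in $\fA$,
and $\kappa_1\kappa_{d+1}\neq0$. Therefore $t_{i,j}\in\fA$.
\end{proof}

\end{document}
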